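# The half-space multiplier theorem from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries and Veraar proved that the indicator of a half-space is a pointwise multiplier on Bessel potential spaces with power weights and values in a UMD Banach space. We prove this by a short computation with the heat kernel, using one calculus identity, Green's formula and Minkowski's inequality. The proof treats positive and negative smoothness together, works for every Banach space, and gives an explicit constant independent of the dimension. The companion theorem for Besov and Triebel–Lizorkin spaces follows as a corollary.

## 1. Introduction

Write $x=(x',t)\in\mathbb R^{d-1}\times\mathbb R$, and let $P$ be multiplication by the indicator $\mathbf 1_+$ of $\mathbb R^d_+=\{t>0\}$. Fix a complex Banach space $X$, $p\in(1,\infty)$ and $\gamma\in(-1,p-1)$. Put
$$
\gamma'=-\frac{\gamma}{p-1},\qquad a=\frac{1+\gamma}{p}\in(0,1),\qquad\text{so that}\qquad \frac{1+\gamma'}{p'}=1-a .
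$$
Let $A=1-\Delta$ and $L=L^p(\mathbb R^d,|t|^\gamma;X)$. Since $\gamma'>-1$, Hölder's inequality gives $L\hookrightarrow\mathscr S'(\mathbb R^d;X)$. The Bessel potential space is
$$
H^s=H^{s,p}(\mathbb R^d,|t|^\gamma;X)=A^{-s/2}L,\qquad \|f\|_{H^s}=\|A^{s/2}f\|_L .
$$
The Schwartz space $\mathscr S(\mathbb R^d;X)$ is dense in $L$, and $A^{s/2}$ maps it onto itself. It is therefore dense in every $H^s$.

**Theorem 1.** *Let $X$ be any Banach space and let $-\frac{1+\gamma'}{p'}<s<\frac{1+\gamma}{p}$, that is, $a-1<s<a$. Then $\mathbf 1_+$ is a pointwise multiplier on $H^s$, and*
$$
\|\mathbf 1_+f\|_{H^s}\le(1+K)\|f\|_{H^s},\qquad 
K=\frac{|\cos\pi(a-s)-\cos\pi a|}{\sin\pi a\,\sin\pi(a-s)}. \tag{1}
$$

Section 2 proves (1) for Schwartz functions, so that $P$ extends to $H^s$ by density. Section 3 checks that this extension is the product as defined in [MV].

### Previous proofs

For $X=\mathbb C$ and $\gamma=0$, the multiplier property is due to Shamir [Sh] and Strichartz [St]. I know of three proofs in the weighted vector-valued setting. All assume that $X$ is a UMD space.

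* Meyries and Veraar [MV, Theorem 1.1] first proved the result. They use a randomized Littlewood–Paley decomposition, paraproducts and Jawerth–Franke embeddings.
* Lindemulder [L1] derived it from a randomized difference norm. He treats anisotropic spaces in [L2].
* Lindemulder, Meyries and Veraar [LMV, Theorem 4.1] gave the simplest proof known to me.

The proof in [LMV] has four ingredients:

1. The weighted UMD-valued Mihlin theorem, used to pass from $A^{s/2}$ to $(-\Delta)^{s/2}$. This is where UMD enters.
2. A singular integral representation of $(-\Delta)^{s/2}$ valid for irregular functions.
3. A fractional Hardy inequality, derived from Bessel kernel bounds and Kerman's weighted convolution inequality.
4. A weighted Hardy–Hilbert inequality.

That argument concerns $s>0$, and negative $s$ needs a further duality step.

### What is new

We compute the operator $R=A^{s/2}PA^{-s/2}-P$ exactly. A calculus identity expresses it through the commutator of $P$ with the *differential* operator $A$. By Green's formula that commutator is a boundary term. The result is that $R$ is dominated by an explicit average of dilations in $t$, and Minkowski's inequality bounds this average.

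Thus ingredients 1–3 and the duality step disappear, and ingredient 4 is replaced by one application of Minkowski's inequality. We never compute a fractional derivative of a discontinuous function pointwise. To my knowledge, the formula for $R$, the removal of the UMD hypothesis and the bound (1) are new.

The individual tools are classical. Identity (2) below is a form of the Stieltjes integral for fractional powers. Dividing by a sum of two operators by integrating their semigroups is a device of Heinz [He]. The dilation argument is the standard one for homogeneous kernels [HLP, Theorem 319]. As in [LMV], we commute the cutoff past a fractional derivative and handle the variable $x'$ by Young's inequality.

## 2. Proof of the estimate

Let $f\in\mathscr S(\mathbb R^d;X)$, $g=A^{s/2}f$ and $\varphi\in\mathscr S(\mathbb R^d)$. By the definition of $A^{s/2}$ on distributions,
$$
\langle A^{s/2}Pf-Pg,\varphi\rangle=\int_{\mathbb R^d_+}\big(A^{-s/2}g\cdot A^{s/2}\varphi-g\,\varphi\big)\,dx .
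$$
We compute the right side. Note that $|s|<1$.

### Step 1. A calculus identity

On $(0,\infty)$ put
$$
d\nu(b)=\frac{b^{1+s}}{1+b^2}\,db,\qquad \beta=\int_0^\infty\frac{d\nu(b)}{1+b^2}<\infty,\qquad c=\frac{s}{2\beta}.
$$
Then
$$
y^{s/2}-1=c\int_0^\infty\frac{y-1}{y+b^2}\,d\nu(b)\qquad(y>0). \tag{2}
$$
Indeed, both sides vanish at $y=1$, and by scaling the derivative of the right side is
$$
c\int_0^\infty \frac{b^{1+s}}{(y+b^2)^{2}}\,db=c\beta\,y^{s/2-1}=\tfrac s2\,y^{s/2-1}.
$$
Taking $y=\lambda/\mu$ with $\lambda,\mu>0$ gives
$$
\lambda^{s/2}\mu^{-s/2}-1=c\int_0^\infty\!\!\int_0^\infty(\lambda-\mu)\,e^{-r\lambda}e^{-b^2r\mu}\,dr\,d\nu(b).
$$

Set $\lambda=1+|\xi|^2$ and $\mu=1+|\eta|^2$. Multiply by $e^{ix\cdot(\xi+\eta)}\widehat\varphi(\xi)\widehat g(\eta)$, and integrate first over $(\xi,\eta)$ and then over $x\in\mathbb R^d_+$. With $U_r=e^{-rA}g$ and $V_r=e^{-rA}\varphi$, Fourier inversion gives
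$$
\langle A^{s/2}Pf-Pg,\varphi\rangle
=c\int_0^\infty\!\!\int_0^\infty\!\!\int_{\mathbb R^d_+}\big(U_{b^2r}\,AV_r-V_r\,AU_{b^2r}\big)\,dx\,dr\,d\nu(b). \tag{3}
$$
Both uses of Fubini's theorem are justified in the same way. The integrand has $L^1$-norm at most $C_{g,\varphi}\,e^{-(1+b^2)r}$, in $(\xi,\eta)$ and in $x$ respectively, and $\iint e^{-(1+b^2)r}\,dr\,d\nu(b)=\beta$.

### Step 2. Green's formula

Let $E=L^p(\mathbb R^{d-1};X)$, so that $L=L^p(\mathbb R,|t|^\gamma;E)$. Write $g(t)=g(\cdot,t)$, and similarly for other functions. Let $(\cdot,\cdot)$ denote the integral of a product over $\mathbb R^{d-1}$. Put
$$
h_r(t)=(4\pi r)^{-1/2}e^{-t^2/(4r)},\qquad W_r=e^{-r}e^{r\Delta_{x'}} .
$$
The operator $W_r$ is convolution with an even positive kernel of mass $e^{-r}$. So it is symmetric and is a contraction on $E$. Also $W_rW_\rho=W_{r+\rho}$. (If $d=1$, then $E=X$ and $W_r=e^{-r}$.)

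Since $U_\rho(t)=\int_{\mathbb R} h_\rho(t-u)W_\rho g(u)\,du$, we have
$$
U_\rho(0)=\int_{\mathbb R} h_\rho(u)\,W_\rho g(u)\,du,\qquad
\partial_tU_\rho(0)=\int_{\mathbb R}\frac{u}{2\rho}\,h_\rho(u)\,W_\rho g(u)\,du,
$$
and likewise for $V_r$. For $\rho=b^2r$, Green's formula and the substitution $u=bvt$ now give
$$
\begin{aligned}
\int_{\mathbb R^d_+}\big(U_\rho\,AV_r-V_r\,AU_\rho\big)\,dx
&=\big(U_\rho(0),\partial_tV_r(0)\big)-\big(\partial_tU_\rho(0),V_r(0)\big)\\
&=\iint_{\mathbb R^2}\Big(\frac t{2r}-\frac u{2\rho}\Big)h_r(t)h_\rho(u)\,\big(W_{r+\rho}\,g(u),\varphi(t)\big)\,du\,dt\\
&=\iint_{\mathbb R^2}\Big(1-\frac vb\Big)k(r,t,v)\,\big(W_{r+\rho}\,g(bvt),\varphi(t)\big)\,dv\,dt,
\end{aligned}
$$
where
$$
k(r,t,v)=\frac{t|t|}{8\pi r^2}\,e^{-(1+v^2)t^2/(4r)} .
$$
Insert this in (3) and move the $t$-integral outside; Step 3 verifies absolute convergence. We obtain $A^{s/2}Pf=Pg+Rg$, where
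$$
Rg(t)=\int_0^\infty\!\!\int_{\mathbb R}\int_0^\infty c\,\Big(1-\frac vb\Big)k(r,t,v)\,W_{(1+b^2)r}\,g(bvt)\,dr\,dv\,d\nu(b). \tag{4}
$$

### Step 3. Minkowski's inequality

Let $N(t)$ be the integral (4) with its integrand replaced by the $E$-norm of the integrand. For $t\ne0$, the substitution $r\mapsto1/r$ gives
$$
\int_0^\infty|k(r,t,v)|\,dr=\frac1{2\pi(1+v^2)} .
$$
Since each $W_r$ is a contraction,
$$
N(t)\le\frac{|c|}{2\pi}\int_0^\infty\!\!\int_{\mathbb R}\frac{(b+|v|)\,b^s}{(1+b^2)(1+v^2)}\,\|g(bvt)\|_E\,dv\,db .
$$
The function $t\mapsto g(\kappa t)$ has $L$-norm $|\kappa|^{-a}\|g\|_L$. Minkowski's integral inequality therefore gives $\|N\|_{L^p(|t|^\gamma)}\le K\|g\|_L$ with
$$
K=\frac{|c|}{\pi}\int_0^\infty\!\!\int_0^\infty\frac{b^{1+s-a}\,v^{-a}+b^{s-a}\,v^{1-a}}{(1+b^2)(1+v^2)}\,dv\,db . \tag{5}
$$
The hypotheses $0<a<1$ and $a-1<s<a$ say exactly that the four exponents in the numerator lie in $(-1,1)$. Hence $K<\infty$.

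By Hölder's inequality, $\int N(t)\|\varphi(t)\|_{L^{p'}(\mathbb R^{d-1})}\,dt<\infty$. This justifies the interchange that led to (4). Finally,
$$
\|Pf\|_{H^s}=\|Pg+Rg\|_L\le(1+K)\|g\|_L=(1+K)\|f\|_{H^s}.\qquad\blacksquare
$$

**The value of the constant.** Euler's beta integral gives $c=\frac2\pi\sin\frac{\pi s}2$ and $\int_0^\infty\frac{v^\alpha\,dv}{1+v^2}=\frac{\pi}{2\cos(\pi\alpha/2)}$ for $|\alpha|<1$. With $\theta=\pi a/2$ and $\omega=\pi(a-s)/2$, formula (5) becomes
$$
K=\frac{|\sin(\theta-\omega)|}{2}\Big(\frac1{\sin\omega\cos\theta}+\frac1{\cos\omega\sin\theta}\Big)
=\frac{|\cos2\omega-\cos2\theta|}{\sin2\theta\,\sin2\omega}.
$$
This is the constant in (1).

## 3. The extension is the product

In [LMV] the product on $H^s$ is defined by continuous extension, as above. The definition in [MV, Section 4.2] is different. Let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Let $S^l$ be the Fourier multiplier with symbol $\chi(2^{-l}\xi)$. The product is then defined as the limit of $S^l\mathbf 1_+\cdot S^lf$ in $\mathscr S'$. We check that the two definitions agree.

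**Proposition 2.** *The extensions of $P$ to the spaces $H^s$, $a-1<s<a$, agree on their common domains. For $f\in H^s\cap L$, and so for all $f\in H^s$ when $s\ge0$, $Pf$ is the ordinary pointwise product. For every $f\in H^s$,*
$$
S^l\mathbf 1_+\cdot S^lf\to Pf\quad\text{in }\mathscr S'(\mathbb R^d;X).
$$

*Proof.* We use a standard fact. Suppose that, for some $\delta>0$,
$$
|\Phi(x)|\le M\delta\,(\delta+|x|)^{-d-1}. \tag{6}
$$
Then $\|\Phi*g\|_L\le CM\|g\|_L$, with $C$ independent of $\delta$. To see this, apply Young's inequality in $x'$ to get
$$
\|(\Phi*g)(t)\|_E\le CM\int_{\mathbb R}\frac{\delta}{(\delta+|t-u|)^{2}}\,\|g(u)\|_E\,du .
$$
Where $|t-u|\le|t|/2$, the weights at $t$ and $u$ are comparable and Young's inequality applies again. Elsewhere the kernel is at most $5/(|t|+|u|)$. There the substitution $u=vt$ and Minkowski's inequality give the finite bound $5\int_{\mathbb R}|v|^{-a}(1+|v|)^{-1}dv$.

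Put $S_0=S^0$ and $S_n=S^n-S^{n-1}$ for $n\ge1$. For fixed $\sigma\in\mathbb R$, the kernels of $S^n$ and $2^{-n\sigma}A^{\sigma/2}S_n$ satisfy (6) with $\delta=2^{-n}$ and $M$ independent of $n$. Indeed, after the rescaling $\xi\mapsto2^n\xi$ their symbols form a bounded subset of $C_c^\infty$. Together with the density of Schwartz functions, this gives, for all real $\sigma,\tau$ and $f\in H^\sigma$,
$$
S^lf\to f\ \text{ in }H^\sigma,\qquad \|S_nf\|_{H^\tau}\le C\,2^{n(\tau-\sigma)}\|f\|_{H^\sigma}. \tag{7}
$$
Summing over $n$ shows that $H^\sigma\hookrightarrow H^\tau$ for $\tau<\sigma$. By density, the extensions of $P$ therefore agree. On $H^0=L$ the extension is the pointwise product.

For the last assertion we may now assume $s<0$. The kernel of $S^0$ is a Schwartz function with integral $1$. Hence $\psi=S^0\mathbf 1_+-\mathbf 1_+$ is a bounded, rapidly decreasing function of $t$ alone. By scaling,
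$$
S^l\mathbf 1_+\cdot S^lf=PS^lf+\psi(2^lt)\,S^lf .
$$
The first term tends to $Pf$ in $H^s$. By (7), $\|S^lf\|_L\le C2^{-ls}\|f\|_{H^s}$. So the second term, tested against $\varphi\in\mathscr S(\mathbb R^d)$, has norm at most
$$
\|S^lf\|_L\;\|\psi(2^l\cdot)\|_{L^{p'}(\mathbb R,|t|^{\gamma'})}\;\sup_t\|\varphi(t)\|_{L^{p'}(\mathbb R^{d-1})}
\le C_\varphi\,2^{-l(s+1-a)}\|f\|_{H^s}.
$$
This tends to $0$ because $s>a-1$. $\blacksquare$

This completes the proof of Theorem 1.

## 4. Besov and Triebel–Lizorkin spaces

Since Theorem 1 holds for all Banach spaces with the same constant, it also yields the second main result of Meyries and Veraar [MV, Theorem 1.3], including $q=1$ and $q=\infty$.

Let $1\le q\le\infty$, and let $Z$ be $\ell^q(L)$ or $L^p(\mathbb R^d,|t|^\gamma;\ell^q(X))$. Then $\|(2^{ns}S_nf)_{n\ge0}\|_Z$ is the norm of $f$ in $B^s_{p,q}(\mathbb R^d,|t|^\gamma;X)$ or $F^s_{p,q}(\mathbb R^d,|t|^\gamma;X)$, respectively.

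**Corollary 3.** *For $a-1<s<a$, the function $\mathbf 1_+$ is a pointwise multiplier on both of these spaces.*

For this corollary only, we use the Hardy–Littlewood maximal operator $\mathcal M$. For a Muckenhoupt weight $w\in A_p$, it is bounded on $L^p(w)$ [Mu], and it acts termwise boundedly on $L^p(w;\ell^q)$ for $1<q<\infty$ [AJ, Theorem 3.1]. Here $|t|^\gamma\in A_p$ and $|t|^{\gamma'}\in A_{p'}$.

*Proof.* We first record two facts. Both are immediate for $Z=\ell^q(L)$, so we check them for the other choice of $Z$.

(a) *For $a-1<\sigma<a$, the operator $T_\sigma=A^{\sigma/2}PA^{-\sigma/2}$ acts termwise boundedly on $Z$.* Apply Theorem 1 with $\ell^q_m(X)$ in place of $X$ and let $m\to\infty$.

(b) *If kernels $\Phi_n$ satisfy (6) with a common $M$ and arbitrary $\delta_n$, then $(g_n)\mapsto(\Phi_n*g_n)$ has norm at most $CM$ on $Z$.* For $1<q\le\infty$, use $\|\Phi_n*g_n\|_X\le CM\,\mathcal M\|g_n\|_X$. For $q=1$, test against $0\le\zeta\in L^{p'}(|t|^{\gamma'})$ and use
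$$
\int\zeta\sum_n\|\Phi_n*g_n\|_X\,dx\le CM\int(\mathcal M\zeta)\sum_n\|g_n\|_X\,dx .
$$

Choose $a-1<s_0<s<s_1<a$. Set $S_n=0$ for $n<0$ and $\widetilde S_n=S_{n-1}+S_n+S_{n+1}$, so that $\widetilde S_nS_n=S_n$. Let $g_n=2^{ns}S_nf$ and suppose $(g_n)\in Z$.

By (7), $\|S_nf\|_{H^{s_0}}\le C2^{n(s_0-s)}\|g_n\|_L$. Thus $f=\sum_nS_nf$ converges in $H^{s_0}$. By Proposition 2 the product $\mathbf 1_+f$ exists and equals $Pf$. Also $S_nPf=\sum_{j\in\mathbb Z}S_nPS_{n+j}f$ in $L$. For $\sigma\in\{s_0,s_1\}$ we have
$$
2^{ns}S_nPS_{n+j}f
=2^{j(\sigma-s)}\,\big(2^{n\sigma}A^{-\sigma/2}S_n\big)\;T_\sigma\;\big(2^{-(n+j)\sigma}A^{\sigma/2}\widetilde S_{n+j}\big)\,g_{n+j}.
$$
By (a) and (b), this sequence in $n$ has $Z$-norm at most $C2^{j(\sigma-s)}\|(g_n)\|_Z$, with $C$ independent of $j$. Take $\sigma=s_0$ for $j\ge0$ and $\sigma=s_1$ for $j<0$, and sum over $j$. $\blacksquare$

## References

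[AJ] K. F. Andersen and R. T. John, *Weighted inequalities for vector-valued maximal functions and singular integrals*, Studia Math. 69 (1980), 19–31.

[HLP] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

[He] E. Heinz, *Beiträge zur Störungstheorie der Spektralzerlegung*, Math. Ann. 123 (1951), 415–438.

[L1] N. Lindemulder, *Difference norms for vector-valued Bessel potential spaces with an application to pointwise multipliers*, J. Funct. Anal. 272 (2017), 1435–1476; arXiv:1505.08039.

[L2] N. Lindemulder, *Pointwise multiplication by the characteristic function of the half-space on anisotropic vector-valued function spaces*, arXiv:2105.03087.

[LMV] N. Lindemulder, M. Meyries and M. Veraar, *Complex interpolation with Dirichlet boundary conditions on the half line*, Math. Nachr. 291 (2018), 2435–2456; arXiv:1705.11054.

[MV] M. Meyries and M. Veraar, *Pointwise multiplication on vector-valued function spaces with power weights*, J. Fourier Anal. Appl. 21 (2015), 95–136; arXiv:1311.7404.

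[Mu] B. Muckenhoupt, *Weighted norm inequalities for the Hardy maximal function*, Trans. Amer. Math. Soc. 165 (1972), 207–226.

[Sh] E. Shamir, *Une propriété des espaces $H^{s,p}$*, C. R. Acad. Sci. Paris 255 (1962), 448–449.

[St] R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967), 1031–1060.
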